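\documentclass[12pt]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\I}{[0,1]}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmq}[thm]{Remark}
\newtheorem*{fact}{Fact}
\newtheorem*{notation}{Notation}

\title[A short proof of metric reconstruction]{A short proof of reconstruction for separably categorical metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Yaacov and Ka\"ichouh proved that the topological automorphism group of a separably categorical metric structure is a complete invariant for bi-interpretability. We give a short proof, which passes directly from one structure to the other.
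\end{abstract}

\maketitle

\section*{Introduction}

In a countably categorical structure, the definable sets are the invariant ones. This is the basis of a theorem of Coquand, published by Ahlbrandt and Ziegler (\cite{AZ}): if two such structures $M$ and $N$ have the same topological automorphism group $G$, then they are bi-interpretable. The reason is that $N$ consists of finitely many orbits, each of which is a quotient of the orbit of a tuple from $M$.

Ben Yaacov and Ka\"ichouh (\cite{BK}) proved the same theorem for separably categorical metric structures. A single orbit closure $\overline{Gs}$ of $N$ is still easy to interpret in $M$, by means of the map $g\xi \mapsto gs$, where $\xi$ is a dense sequence in $M$ (see \cite[fact 1.12]{BYtrans} or \cite[lemma 1.1]{Iba}). The difficulty is that $N$ now has a whole compact space of orbit closures, all of which must fit into one imaginary sort.

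The proof in \cite{BK} goes through a third structure, defined by Melleray (\cite{Mel}) on the left completion of $G$. Finer and finer nets of orbit closures are arranged in a tree whose branches converge, and the branches are then coded in a power of the completion. The recent generalization by Ben Yaacov and Tsankov (\cite[theorem 5.7]{BT}) also goes through the left completion. A related problem arises for arbitrary theories, in the conceptual completeness theorem of Albert and Hart (\cite[section 7]{AH}) and in Ben Yaacov's reconstruction from groupoids (\cite[sections 1 and 2]{BYstar}). There, one builds an approximating sort at each precision and then assembles these sorts; in \cite{BYstar}, this is done with cut-off functions and forced limits.

We keep from these works the map $g\xi \mapsto gs$ and the use of a finite cover at each precision. Our observation is that the different precisions never have to be related to one another. For each ball in a fixed countable list, we record one translate of the ball that contains a given point of $N$, or a blank if there is none. We call the record a \textit{name} of the point. The triangle inequality shows that close names belong to close points (proposition \ref{names}), and this gives the interpretation. Since the point is given before its name, there is no convergence to arrange. Thus we need no structure on the group, no tree or compact set of representatives, no coding of compact spaces and no limit of sorts.

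Proposition \ref{names} is the only new step. The material before it translates between definability and invariance, essentially as in \cite{BK}. We prove it in full, so that the only result of model theory we rely on is the Ryll-Nardzewski theorem.

\section{Definability and invariance}

Structures are one-sorted and complete, languages are countable, and metrics and predicates take their values in $\I$. A predicate in at most countably many variables is \textbf{definable} if it is a uniform limit of formulas without parameters. Automorphism groups carry the topology of pointwise convergence.

\begin{notation}
Finite products of metric spaces carry the maximum metric, and $X^\omega$ carries the metric $\sum_n 2^{-n-1} d(x_n,y_n)$, which induces the product uniformity. Any countably infinite power of $X$ is identified with $X^\omega$ by enumerating its coordinates. All group actions are isometric, and they are diagonal on products. We write $X \sslash G$ for the space of orbit closures, with the metric $d(\overline{Gx},\overline{Gy}) = d(x,Gy)$.
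\end{notation}

We use the Ryll-Nardzewski theorem in the following form (\cite[theorem 12.10 and corollary 12.11]{BBHU}).

\begin{fact}
If $M$ is separably categorical and $n < \omega$, then $M^n \sslash \Aut(M)$ is compact, and any two $n$-tuples with the same type have the same orbit closure.
\end{fact}

We also need to know that two standard extension formulas preserve invariance. The first is McShane's (\cite{McS}) and the second can be found in \cite[section 1]{BYstar}.

\begin{lem}\label{extension}
Let a group act on a metric space $X$, and let $D \subseteq X$ be non-empty and invariant.
\begin{enumerate}
\item Every invariant uniformly continuous function $P : D \to \I$ extends to such a function on $X$.
\item Every invariant uniformly continuous pseudometric $\sigma : D^2 \to \I$ extends to such a pseudometric on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $t \geqslant 0$, let $w(t)$ be the infimum of $\eps + Lt$ over all $\eps, L \geqslant 0$ such that $|P(u)-P(v)| \leqslant \eps + L\,d(u,v)$ for all $u,v \in D$. Every $\eps > 0$ admits such an $L$, so $w(t) \to 0 = w(0)$ as $t \to 0$. The function $w$ is non-decreasing and concave, hence subadditive, and $|P(u)-P(v)| \leqslant w(d(u,v))$. Therefore the invariant function
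$$\tilde P(x) = \min\Bigl(1,\ \inf_{u \in D} \bigl[P(u) + w(d(x,u))\bigr]\Bigr)$$
agrees with $P$ on $D$ and satisfies $|\tilde P(x) - \tilde P(y)| \leqslant w(d(x,y))$.

(2) Extend $\sigma$ to a function $\tilde\sigma$ on $X^2$ by (1). Then
$$\rho(x,y) = \sup_{u \in D} |\tilde\sigma(x,u) - \tilde\sigma(y,u)|$$
is an invariant uniformly continuous pseudometric. For $x,y \in D$, the triangle inequality gives $\rho(x,y) \leqslant \sigma(x,y)$, and taking $u = y$ gives equality.
\end{proof}

A definable pseudometric $\rho$ on $M^\omega$ gives rise to an \textbf{imaginary sort} $M_\rho$, the completion of the associated metric quotient. The spaces $M$ and $M^\omega$ are examples. The quotient map $x \mapsto [x]$ is uniformly continuous, and $g[x] = [gx]$ determines an action of $\Aut(M)$ on $M_\rho$. This action is continuous, because each orbit map is a uniform limit of maps $g \mapsto [gx]$.

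As usual, a predicate on a product of $r$ imaginary sorts is definable if it is uniformly continuous and its pullback to $(M^\omega)^r$ is definable. On a subset of the product, the definable predicates are the restrictions of these. The next criterion is a variant of \cite[proposition 1]{BK}.

\begin{prop}\label{criterion}
Suppose that $M$ is separably categorical and that $D$ is a non-empty $\Aut(M)$-invariant subset of a finite product of imaginary sorts. The definable predicates on $D$ are exactly the invariant uniformly continuous functions $P : D \to \I$.
\end{prop}

\begin{proof}
Definable predicates are uniformly continuous, and they inherit invariance from formulas.

Conversely, let $P$ be invariant and uniformly continuous. After extending $P$ by lemma \ref{extension} and pulling it back, we may assume that $D = M^\omega$. Then $P$ is the uniform limit of the functions $P(x_0,\dots,x_{n-1},x_0,x_0,\dots)$, so we may assume that $D = M^n$. Now $P$ and all formulas in $n$ variables induce continuous functions on $M^n \sslash \Aut(M)$. By the Ryll-Nardzewski theorem, this space is compact and formulas separate its points. By the Stone--Weierstrass theorem, $P$ is a uniform limit of polynomials in formulas. Truncated to $\I$, these polynomials are themselves formulas.
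\end{proof}

\section{Reconstruction up to bi-interpretability}

\subsection{Interpretations}

The definitions in this subsection are those of \cite{BK}.

\begin{df}\label{interpretation}
An \textbf{interpretation} of $N$ in $M$ is an isometric map $\varphi$ from $N$ into an imaginary sort $M_\rho$ for which the following predicates are definable in $M$:
\begin{itemize}
\item the distance to $\varphi(N)$, on $M_\rho$;
\item the predicate $F \circ \varphi^{-1}$ on $\varphi(N)^r$, for each formula $F$ of $N$ in $r$ variables.
\end{itemize}
An interpretation $\theta : M \to M_\rho$ of $M$ in itself is \textbf{definable} if the predicate $d(\theta(a),z)$ on $M \times M_\rho$ is.
\end{df}

Two interpretations $\varphi : N \to M_\rho$ and $\psi : K \to N_\sigma$ are composed in the following way. Applying $\varphi$ to each coordinate embeds $N^\omega$ in $(M_\rho)^\omega$, which is an imaginary sort built on $M^{\omega \times \omega}$. Transport $\sigma$ to $\varphi(N)^\omega$ and extend it to a definable pseudometric $\tau$ on $(M_\rho)^\omega$. Viewing $\tau$ as a pseudometric on $M^{\omega\times\omega}$, we obtain an isometric map $\bar\varphi : N_\sigma \to M_\tau$ which sends the class of $(y_n)$ to that of $(\varphi(y_n))$. The \textbf{composition} $\varphi \circ \psi$ is the map $\bar\varphi\psi : K \to M_\tau$. Lemma \ref{composition} will confirm that in our setting $\tau$ exists and any choice of it will do.

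\begin{df}
A \textbf{bi-interpretation} between $M$ and $N$ is a pair of interpretations, $\varphi$ of $N$ in $M$ and $\psi$ of $M$ in $N$, whose two compositions are definable. The structures are \textbf{bi-interpretable} when such a pair exists.
\end{df}

\subsection{The homomorphism attached to an interpretation}

Proposition \ref{criterion} turns each of these notions into a statement about groups (compare \cite[subsection 3.2]{BK}).

\begin{prop}\label{equivariant}
Let $M$ be separably categorical and let $N$ be any structure. An isometric map $\varphi : N \to M_\rho$ is an interpretation if and only if there is a map $f : \Aut(M) \to \Aut(N)$ such that
$$g\varphi(a) = \varphi(f(g)a) \quad \text{for all } g \in \Aut(M) \text{ and } a \in N.$$
In that case, $f$ is unique and is a continuous homomorphism. We denote it by $\varphi^*$.
\end{prop}

\begin{proof}
$\Rightarrow$] The set $\varphi(N)$ is complete, hence closed, and the distance to it is invariant. So $\varphi(N)$ is invariant, and the only possible choice is $f(g) = \varphi^{-1} g \varphi$. This bijection of $N$ preserves every formula $F$, since $F \circ \varphi^{-1}$ is invariant, so it is an automorphism. The map $f$ is a homomorphism, and it is continuous because the action on $M_\rho$ is.

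$\Leftarrow$] The identity shows that $\varphi(N)$ and the predicates of definition \ref{interpretation} are invariant. These predicates are uniformly continuous, so they are definable by proposition \ref{criterion}.
\end{proof}

\begin{lem}\label{composition}
Let $M$ and $N$ be separably categorical.
\begin{enumerate}
\item Any interpretations $\varphi : N \to M_\rho$ and $\psi : K \to N_\sigma$ can be composed. For every choice of $\tau$, the composition is an interpretation and $(\varphi \circ \psi)^* = \psi^* \varphi^*$.
\item An interpretation $\theta$ of $M$ in itself is definable exactly when $\theta^*$ is the identity.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $\Aut(M)$ acts on $\varphi(N)$ through automorphisms of $N$, so the transport of $\sigma$ to $\varphi(N)^\omega$ is invariant. It is also uniformly continuous, so $\tau$ exists by lemma \ref{extension} and proposition \ref{criterion}. For any $\tau$ and any $g \in \Aut(M)$, the identity $g\bar\varphi(z) = \bar\varphi(\varphi^*(g)z)$ holds when $z$ is the class of a sequence, hence on all of $N_\sigma$ by density. Thus, for $a \in K$,
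$$g\,\bar\varphi\psi(a) = \bar\varphi\bigl(\varphi^*(g)\psi(a)\bigr) = \bar\varphi\psi\bigl(\psi^*(\varphi^*(g))\,a\bigr),$$
and proposition \ref{equivariant} applies.

(2) The predicate $d(\theta(a),z)$ is uniformly continuous, so it is definable exactly when it is invariant. Invariance amounts to $\theta(ga) = g\theta(a)$ for all $g$ and $a$ (for one direction, take $z = \theta(a)$), which says that $\theta^*$ is the identity.
\end{proof}

\subsection{Giving every point a name}

We come to the main step, which uses no logic.

\begin{prop}\label{names}
Let $M$ be a separable structure with at least two points. Suppose that $G = \Aut(M)$ acts continuously by isometries on a non-empty metric space $N$, with $N \sslash G$ compact. Then there are an invariant set $D \subseteq M^\omega$ and a uniformly continuous equivariant surjection $\pi : D \to N$.
\end{prop}

\begin{proof}
Let $\xi \in M^\omega$ enumerate a dense subset of $M$, and let $C \subseteq M^\omega$ be the set of constant sequences, which will serve as blanks. The set $C$ is closed and invariant, and $\xi \notin C$. For each $n \geqslant 1$, compactness gives a finite set $A_n \subseteq N$ such that every point of $N$ is at distance less than $1/n$ from $GA_n$.

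Consider arrays $x = (x_{n,s})_{n \geqslant 1,\, s \in A_n}$ with entries in $M^\omega$. They form a countable power of $M$, which we identify with $M^\omega$. Call $x$ a \textbf{name} of the point $a \in N$ if, for all $n$ and all $s \in A_n$,
\begin{itemize}
\item when $d(a,Gs) < 1/n$, we have $x_{n,s} = g\xi$ for some $g \in G$ with $d(a,gs) < 1/n$;
\item otherwise, we have $x_{n,s} \in C$.
\end{itemize}
Every point has a name, since the entries can be chosen independently. If $x$ is a name of $a$ and $k \in G$, then $kx$ is a name of $ka$.

Fix $n$. The sets $\{g \in G : d(g\xi,\xi) < \delta\}$ form a basis of neighborhoods of the identity, both actions are isometric, and the action on $N$ is continuous. So there is $\delta$ with $0 < \delta \leqslant d(\xi,C)$ such that, for all $g,h \in G$,
$$d(g\xi,h\xi) < \delta \implies d(gs,hs) < 1/n \ \text{ for all } s \in A_n.$$
Let $x$ and $y$ be names of $a$ and $b$, and suppose that $d(x_{n,s},y_{n,s}) < \delta$ for each of the finitely many $s \in A_n$. Choose $s \in A_n$ with $d(a,Gs) < 1/n$. Then $x_{n,s} = g\xi$ for some $g$ with $d(a,gs) < 1/n$. Since $d(g\xi,C) = d(\xi,C) \geqslant \delta$, the entry $y_{n,s}$ is not in $C$. Hence $y_{n,s} = h\xi$ for some $h$ with $d(b,hs) < 1/n$, and
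$$d(a,b) \leqslant d(a,gs) + d(gs,hs) + d(hs,b) < 3/n.$$

Taking $x = y$ and letting $n$ grow, we see that an array names at most one point. Let $D$ be the set of all names, and let $\pi$ send each name to the point it names. This map is onto and equivariant, and the estimate says that it is uniformly continuous.
\end{proof}

\subsection{Reconstruction}

It remains to pull the metric of $N$ back to the set of names. The resulting statement contains the one-sided theorem \cite[theorem 16]{BK}, since an approximately oligomorphic action has a compact space of orbit closures.

\begin{thm}\label{oneside}
Let $M$ be a separably categorical structure with at least two points, and let $N$ be any structure. Every continuous homomorphism $f : \Aut(M) \to \Aut(N)$ for which $N \sslash f(\Aut(M))$ is compact is of the form $\varphi^*$, for some interpretation $\varphi$ of $N$ in $M$.
\end{thm}

\begin{proof}
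Let $\Aut(M)$ act on $N$ through $f$, and take $\pi : D \to N$ as in proposition \ref{names}. The pseudometric $d(\pi(x),\pi(y))$ on $D$ is invariant and uniformly continuous. By lemma \ref{extension} and proposition \ref{criterion}, it extends to a definable pseudometric $\rho$ on $M^\omega$. Setting $\varphi(\pi(x)) = [x]$ for $x \in D$ therefore gives a well-defined isometric map $\varphi : N \to M_\rho$. It satisfies
$$g\varphi(\pi(x)) = [gx] = \varphi(\pi(gx)) = \varphi(f(g)\pi(x)),$$
so by proposition \ref{equivariant}, it is an interpretation with $\varphi^* = f$.
\end{proof}

\begin{thm}[Ben Yaacov--Ka\"ichouh]\label{reconstruction}
For separably categorical metric structures $M$ and $N$, each with at least two points, there is a bi-interpretation between $M$ and $N$ if and only if there is an isomorphism of topological groups $\Aut(M) \cong \Aut(N)$.
\end{thm}

\begin{proof}
By lemma \ref{composition}, interpretations $\varphi$ of $N$ in $M$ and $\psi$ of $M$ in $N$ form a bi-interpretation exactly when $\varphi^*$ and $\psi^*$ are inverse to each other.

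$\Rightarrow$] Both $\varphi^*$ and $\psi^*$ are continuous homomorphisms, so $\varphi^*$ is an isomorphism of topological groups.

$\Leftarrow$] Let $f : \Aut(M) \to \Aut(N)$ be such an isomorphism. The spaces $N \sslash \Aut(N)$ and $M \sslash \Aut(M)$ are compact, so theorem \ref{oneside} provides $\varphi$ and $\psi$ with $\varphi^* = f$ and $\psi^* = f^{-1}$.
\end{proof}

\begin{rmq}
The assumption of two points is tacit in \cite{BK} and cannot be dropped. All imaginary sorts of a one-point structure are singletons. Such a structure is therefore bi-interpretable with every other one-point structure, but it interprets nothing larger, not even a rigid structure with two points. If one counts $\{0,1\}$ as a sort of every structure, as in \cite{BYstar}, the exception disappears: it suffices to take names in $(M \times \{0,1\})^\omega$.
\end{rmq}

\begin{ex}
Names reduce to familiar objects in two extreme cases. If $N$ is a classical structure, the entries with $n = 1$ already determine the point: they give an orbit representative $s$ and, through $g\xi$, an element $g$ with $a = gs$. This is the classical argument recalled in the introduction.

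If instead $G$ is trivial, then $N$ is compact and a name of $a$ just says which of the chosen balls contain $a$. This is a standard way to present a compact metric space as the image of a subset of the Cantor space. It is also close to the way points are represented in computable analysis (\cite{Wei}), from which we have borrowed the word ``name''.
\end{ex}

\end{document}
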